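\documentclass[a4paper,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}[1]{Q^{(#1)}}
\newcommand{\Pm}[1]{P^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \textit{#2}}

\title{A midpoint proof of the Pohozaev identity for the\\ Spectral Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Pohozaev identity for the Spectral Fractional Laplacian (SFL) due to Barrios-Cubas, Bonforte, Gonz\'alez and Torres-Latorre. Their theorem writes the fractional Pohozaev form as a Schur product of the classical one with an explicit matrix, and states that it is positive semidefinite if the classical one is. Earlier proofs of positivity rest on an integral representation, obtained from the Fourier transform or from resolvents. We use none. An algebraic identity, tested on one eigenvector, shows that positivity passes from two exponents to their midpoint, and hence from the exponents $0$ and $1$ to all those in between. The Schur product formula follows from one integration by parts.
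\end{abstract}

\section{Introduction}

A Pohozaev identity is obtained by testing an elliptic equation against the generator of dilations. For the Laplacian the outcome is a boundary integral, whose sign in a star-shaped domain rules out non-trivial solutions of supercritical Dirichlet problems \cite{Pohozaev}.

For non-local operators this sign is harder to see. Ros-Oton and Serra \cite{RS} found the boundary term for the Restricted Fractional Laplacian. For the Spectral Fractional Laplacian (SFL), Barrios-Cubas, Bonforte, Gonz\'alez and Torres-Latorre \cite{BBGT} factored the Pohozaev form in the basis of eigenfunctions and determined its sign by harmonic analysis. More recently, Ortega \cite{Ortega} expressed the form through Dirichlet resolvents.

These works fix the exponent $s$ and look for a representation that displays the sign. Here we let $s$ vary. The Pohozaev forms of three equally spaced exponents satisfy a simple relation, and with it the main theorem of \cite{BBGT} needs nothing beyond the fact that a real symmetric matrix has an eigenvector for its smallest eigenvalue.

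\medskip
{\footnotesize
\noindent\textbf{Mathematics Subject Classification (2020):} 35R11, 35J61, 15B48.

\noindent\textbf{Key words and phrases:} Pohozaev identity; Spectral Fractional Laplacian; Schur product; Lyapunov equation.\par}

\subsection{Main results}

Throughout, $\Omega\subset\R^N$ is a bounded $C^{1,1}$ domain with outward normal $\nu$, functions are real-valued, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the product and the norm of $L^2(\Omega)$. We fix an orthonormal basis $\{\varphi_j\}_{j\ge1}$ of eigenfunctions of the Dirichlet Laplacian $A=-\Delta|_\Omega$, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$, and write $\hat u_j=\ip{u}{\varphi_j}$. The SFL is the operator
\[
A^su=(-\Delta|_\Omega)^su=\sum_{j=1}^\infty\lambda_j^s\hat u_j\varphi_j .
\]
For $s\in[0,1]$, the Pohozaev form
\begin{equation}\label{eq:defQ}
\Q s[u]:=\frac{2s-N}{2}\int_\Omega u\,A^su\,dx-\int_\Omega(x\cdot\nabla u)\,A^su\,dx
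\end{equation}
is defined on the space
\[
\mathcal D_s:=\{u\in H^1_0(\Omega)\,:\,A^su\in L^2(\Omega)\}.
\]
We denote by $\Q s(v,w)$ the associated symmetric bilinear form, and by $\Q s_{jk}=\Q s(\varphi_j,\varphi_k)$ its matrix. At $s=1$, the classical Pohozaev identity says that
\begin{equation}\label{eq:classical}
\Q1[v]=\frac12\int_{\partial\Omega}|\nabla v|^2(x\cdot\nu)\,dS,
\qquad
\Q1_{jk}=\frac12\int_{\partial\Omega}(\nabla\varphi_j\cdot\nabla\varphi_k)(x\cdot\nu)\,dS .
\end{equation}
We call $\Q1$ positive semidefinite if $\Q1[v]\ge0$ for every finite linear combination $v$ of eigenfunctions. By \eqref{eq:classical}, this holds if $\Omega$ is star-shaped (always with respect to the origin), since then $x\cdot\nu\ge0$.

The result that we prove is \cite[Theorem 1.1]{BBGT}, on a larger class of functions.

\begin{theorem}[\bf Pohozaev identity for the SFL]\label{thm:main}
Let $\Omega$ be a bounded $C^{1,1}$ domain and $s\in(0,1)$. Let $u\in H_0^{\max\{2s,3/2\}}(\Omega)$ or, more generally, $u\in\mathcal D_s$.
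\begin{enumerate}
\item[\rm(i)] The form $\Q s$ is the Schur (entrywise) product $\Pm s\circ\Q1$. That is, $\Q s_{jk}=\Pm s_{jk}\Q1_{jk}$ and
\begin{equation}\label{eq:series}
\Q s[u]=\sum_{j,k=1}^\infty\Pm s_{jk}\Q1_{jk}\,\hat u_j\hat u_k,
\qquad
\Pm s_{jk}=
\begin{cases}
\dfrac{\lambda_j^s-\lambda_k^s}{\lambda_j-\lambda_k}, & \text{if }\lambda_j\ne\lambda_k,\\[3mm]
s\lambda_j^{s-1}, & \text{if }\lambda_j=\lambda_k,
\end{cases}
\end{equation}
where the series is the limit of the sums over $j\le m$, $k\le n$ as $m,n\to\infty$.
\item[\rm(ii)] If $\Q1$ is positive semidefinite, then $\Q s[u]\ge0$.
\end{enumerate}
\end{theorem}

\noindent\textsl{Application to semilinear PDEs.} Let $f:\R\to\R$ be locally Lipschitz and $F(t)=\int_0^tf(\tau)\,d\tau$. A bounded solution of
\begin{equation}\label{eq:problem}
\begin{cases}
(-\Delta|_\Omega)^su=f(u), & \text{in }\Omega,\\
u=0, & \text{on }\partial\Omega,
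\end{cases}
\end{equation}
is a function $u\in L^\infty(\Omega)$ with $\lambda_j^s\hat u_j=\ip{f(u)}{\varphi_j}$ for all $j$. The next two statements are known \cite{BBGT}. We include them because Theorem \ref{thm:main} now applies directly to such solutions for every $s\in(0,1)$, whereas \cite{BBGT} needs a further approximation when $s<1/4$.

\begin{proposition}[\bf Pohozaev inequality]\label{prop:semilinear}
Let $\Omega$ be star-shaped and $f(0)=0$. Every bounded solution $u$ of \eqref{eq:problem} belongs to $\mathcal D_s$ and satisfies
\[
\frac{2s-N}{2}\int_\Omega uf(u)\,dx+N\int_\Omega F(u)\,dx\ge0 .
\]
\end{proposition}

\begin{corollary}[\bf Non-existence of solutions]\label{cor:nonexistence}
Let $\Omega$ be star-shaped and assume that $F(t)<\frac{N-2s}{2N}\,tf(t)$ for all $t\ne0$. Then zero is the only bounded solution of \eqref{eq:problem}. This applies to $f(t)=|t|^{p-1}t$ when $N>2s$ and $p>\frac{N+2s}{N-2s}$.
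\end{corollary}

\subsection{Known results on the Pohozaev identity for the SFL}

The first identities for the SFL were written for its extension to the cylinder $\Omega\times(0,\infty)$, and contain an integral over the lateral boundary. They are due to Tan \cite{Tan} for $s=1/2$, and to Br\"andle, Colorado, de Pablo and S\'anchez \cite{BCPS} for general $s$.

In \cite{BBGT}, the factorization is derived by inserting eigenfunctions into the classical boundary identity, with a separate discussion of repeated eigenvalues. Positivity is reduced by the Schur product theorem to that of $\Pm s$, and then by Bochner's theorem to the computation of the Fourier transform of $\sinh(st)/\sinh t$.

The closest later work is that of Ortega \cite{Ortega}. For bounded solutions of \eqref{eq:problem} in $C^2$ domains, $N\ge2$, he identifies the Pohozaev expression with
\[
\frac{\sin(\pi s)}{2\pi}\int_{\partial\Omega}(x\cdot\nu)\int_0^\infty t^s\,\big|\partial_\nu(A+t)^{-1}u\big|^2\,dt\,dS .
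\]
His proof combines Balakrishnan's formula for $A^s$, trace estimates for the resolvents and a Hadamard-type formula on deformed domains. A second proof goes through the extension. The link with \eqref{eq:series} is the formula
\begin{equation}\label{eq:gram}
\Pm s_{jk}=\frac{\sin(\pi s)}{\pi}\int_0^\infty\frac{t^s\,dt}{(\lambda_j+t)(\lambda_k+t)},
\end{equation}
which can also take the place of the Fourier computation in \cite{BBGT}. The resolvent approach produces an explicit density on $\partial\Omega$. This is not part of Theorem \ref{thm:main}, and our argument does not produce it.

\subsection{Why no representation formula is needed}

At $s=0$ the Pohozaev form vanishes identically, and at $s=1$ its sign is the hypothesis. To fill in the interval we use the identity
\[
2\,\Q s(v,A^hv)=\Q{s+h}[v]+\Q{s-h}[A^hv].
\]
If $v$ is an eigenvector of a finite section of $\Q s$, the left-hand side has the sign of the eigenvalue. So $\Q s$ is non-negative as soon as $\Q{s-h}$ and $\Q{s+h}$ are.

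The positivity of $\Pm s$ is therefore neither proved nor used. The Schur product theorem, Bochner's theorem, formula \eqref{eq:gram}, resolvents and extensions all drop out, and so do the boundary integrals, which serve only to recognize the matrix $\Q1$.

\subsection{A bit of history}

For eigenfunctions, \eqref{eq:classical} goes back to Rellich \cite{Rellich}. The matrix $\Pm s$ is the L\"owner matrix of the function $t^s$, and its positivity is the infinitesimal form of the L\"owner--Heinz inequality \cite{Loewner,Heinz}. See \cite{Bhatia} for proofs by integral representations and by positive definite functions.

We borrow two ideas from that subject. Showing that the set of admissible exponents is closed and contains midpoints is the scheme of Pedersen's proof of the L\"owner--Heinz inequality \cite{Pedersen}. Testing on an eigenvector is the standard way to see that a symmetric matrix $X$ is non-negative if $BX+XB\ge0$ for some positive definite $B$ (the Lyapunov equation, see \cite{Bhatia}). The antisymmetry in Step 1 below is also used in \cite{BBGT}. Our contribution is the midpoint identity for the Pohozaev forms and the resulting proof. No result from these works is assumed.

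\section{Proof of the Pohozaev identity for the SFL}

We use the standard fact that $H^1_0(\Omega)$ consists of those $u\in L^2(\Omega)$ with $\sum_j\lambda_j\hat u_j^2<\infty$, this sum being $\|\nabla u\|^2$. The following remark only matches our statement with that of \cite{BBGT}.

\begin{remark}[\textit{On the regularity in Theorem \ref{thm:main}}]
(a) In a bounded $C^{1,1}$ domain the eigenfunctions lie in $H^2(\Omega)\cap H^1_0(\Omega)$, see \cite[Chapter 2]{Grisvard}. For $v$ in this space, $\nabla v$ is normal to $\partial\Omega$. The first formula in \eqref{eq:classical} is then the divergence theorem for the $W^{1,1}$ field $(x\cdot\nabla v)\nabla v-\frac12|\nabla v|^2x$, whose divergence is $\frac{2-N}{2}|\nabla v|^2+(x\cdot\nabla v)\Delta v$. The second follows by polarization.

(b) The inclusion $H_0^{\max\{2s,3/2\}}(\Omega)\subset\mathcal D_s$ is well known, and is what gives a meaning to \eqref{eq:defQ} in \cite{BBGT}. To check it, put $c_j(u)=\lambda_j^{-1}\int_\Omega\nabla u\cdot\nabla\varphi_j\,dx$. The estimate $\sum_j\lambda_j^rc_j(u)^2\le C\|u\|_{H^r(\Omega)}^2$ holds for $r=1$ by Bessel's inequality, and for $r=2$ because $\lambda_jc_j(u)=\ip{-\Delta u}{\varphi_j}$. Since $H^r(\Omega)$ interpolates between $H^1(\Omega)$ and $H^2(\Omega)$ \cite[Appendix B]{McLean}, it holds for $1\le r\le2$. If $u\in H^1_0(\Omega)$ then $c_j(u)=\hat u_j$, and we take $r=\max\{2s,3/2\}$.
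\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Set $Du=x\cdot\nabla u+\frac N2u$. For all $s\in[0,1]$, definition \eqref{eq:defQ} reads $\Q s[u]=\ip{(s-D)u}{A^su}$, so that
\begin{equation}\label{eq:bilinear}
2\,\Q s(v,w)=\ip{(s-D)v}{A^sw}+\ip{(s-D)w}{A^sv}.
\end{equation}

\step{1}{The Schur product.}
The numbers $d_{jk}=\ip{D\varphi_j}{\varphi_k}$ satisfy
\[
d_{jk}+d_{kj}=\int_\Omega\operatorname{div}(x\,\varphi_j\varphi_k)\,dx=0 .
\]
Hence \eqref{eq:bilinear} gives, for all $s\in[0,1]$,
\begin{equation}\label{eq:entries}
\Q s_{jk}=s\lambda_j^s\,\delta_{jk}+\tfrac12(\lambda_j^s-\lambda_k^s)\,d_{jk}.
\end{equation}
The first term vanishes if $\lambda_j\ne\lambda_k$, and the second if $\lambda_j=\lambda_k$. In either case, comparing \eqref{eq:entries} with the same formula at $s=1$ yields $\Q s_{jk}=\Pm s_{jk}\Q1_{jk}$.

\step{2}{Positivity on finite sums, by midpoints.}
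Assume that $\Q1$ is positive semidefinite. Fix $n$, and let
\[
V=\operatorname{span}\{\varphi_1,\dots,\varphi_n\},
\qquad
S=\{s\in[0,1]\,:\,\Q s\ge0\text{ on }V\}.
\]
By \eqref{eq:entries}, $S$ is closed and $\Q0=0$ on $V$. Thus $0,1\in S$.

Suppose that $s-h$ and $s+h$ are in $S$. Let $\mu$ be the smallest eigenvalue of the symmetric matrix $(\Q s_{jk})_{j,k\le n}$, and let $v\in V\setminus\{0\}$ be a corresponding eigenvector, so that $\Q s(v,w)=\mu\ip vw$ for all $w\in V$. Choose $w=A^hv\in V$. Then $A^sw=A^{s+h}v$ and $A^sv=A^{s-h}w$, and \eqref{eq:bilinear} becomes
\begin{align*}
2\mu\,\ip{v}{A^hv}
&=\ip{(s-D)v}{A^{s+h}v}+\ip{(s-D)w}{A^{s-h}w}\\
&=\Q{s+h}[v]+\Q{s-h}[w]\ \ge\ 0 .
\end{align*}
In the second line we added $h\ip{v}{A^{s+h}v}$ to the first term and subtracted the equal quantity $h\ip{w}{A^{s-h}w}$ from the second. Since $\ip{v}{A^hv}>0$, we get $\mu\ge0$, that is, $s\in S$.

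So $S$ contains the midpoint of any two of its points, and therefore every dyadic rational in $[0,1]$. Being closed, it equals $[0,1]$.

\step{3}{Passage to the limit.}
Let $u\in\mathcal D_s$ and $u_n=\sum_{j\le n}\hat u_j\varphi_j$. Then $A^su_n\to A^su$ in $L^2(\Omega)$. Also $u_n\to u$ in $H_0^1(\Omega)$, so $(s-D)u_n\to(s-D)u$ in $L^2(\Omega)$. By Step 1 and \eqref{eq:bilinear},
\[
\sum_{j\le m,\ k\le n}\Pm s_{jk}\Q1_{jk}\,\hat u_j\hat u_k=\Q s(u_m,u_n)\longrightarrow\Q s[u]\qquad\text{as }m,n\to\infty,
\]
which is (i). Under the hypothesis of (ii), Step 2 gives $\Q s[u_n]\ge0$ for every $n$, and so $\Q s[u]\ge0$.
\end{proof}

Steps 1--3 use no regularity of $\partial\Omega$. With $\Q1$ defined by \eqref{eq:defQ}, the theorem thus holds for $u\in\mathcal D_s$ in any bounded open set.

\begin{remark}[\textit{On the positivity hypothesis}]
In \cite{BBGT}, part (ii) is also abbreviated as an implication from $\Q1[u]\ge0$ to $\Q s[u]\ge0$. As in the proof given there, this concerns the forms, and the hypothesis is needed for all functions at once. For a single function the implication can fail. Take $\Omega=(\pi/8,9\pi/8)$, so that $\lambda_k=k^2$ and $\varphi_k=\sqrt{2/\pi}\,\sin(k(x-\pi/8))$. By \eqref{eq:classical}, $\Q1_{11}=1$, $\Q1_{22}=4$ and $\Q1_{12}=-5/2$, while $\Pm{1/2}_{jk}=1/(j+k)$. For $u=\varphi_1+\varphi_2$ we find $\Q1[u]=0$ and $\Q{1/2}[u]=\frac12+1-\frac53<0$.
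\end{remark}

\section{Proofs of non-existence results}

It remains to see that bounded solutions lie in $H^1_0(\Omega)$. For this we use the usual device of non-linear interpolation \cite{Tartar}.

\begin{proof}[Proof of Proposition \ref{prop:semilinear}]
After changing $f$ outside the interval $[-\|u\|_\infty,\|u\|_\infty]$, we may assume that it is globally Lipschitz, with constant $L$. For $\varepsilon>0$ put $\omega_j=\lambda_j/(1+\varepsilon\lambda_j)$. Minimizing each Fourier coefficient separately shows that, for $v\in L^2(\Omega)$,
\[
E[v]:=\min_{g\in H_0^1(\Omega)}\Big(\varepsilon^{-1}\|v-g\|^2+\|\nabla g\|^2\Big)=\sum_j\omega_j\hat v_j^2 .
\]
Let $g$ be the minimizer for $u$. Since $f(0)=0$, the function $f(g)$ is in $H^1_0(\Omega)$ and is a competitor for $f(u)$. Hence $E[f(u)]\le L^2E[u]$, which by the equation means $\sum_j\omega_j(L^2-\lambda_j^{2s})\hat u_j^2\ge0$. It follows that
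\[
\sum_j\omega_j\hat u_j^2\le\sum_j\omega_j(1+L^2-\lambda_j^{2s})\hat u_j^2\le(1+L^2)\sum_{\lambda_j^{2s}<1+L^2}\lambda_j\hat u_j^2 .
\]
The last sum has finitely many terms and does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives $u\in H_0^1(\Omega)$. As $A^su=f(u)\in L^2(\Omega)$, we have $u\in\mathcal D_s$. Moreover $F(u)\in H_0^1(\Omega)$, so
\[
\int_\Omega(x\cdot\nabla u)A^su\,dx=\int_\Omega x\cdot\nabla F(u)\,dx=-N\int_\Omega F(u)\,dx .
\]
The claimed inequality is therefore $\Q s[u]\ge0$, which holds by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonexistence}]
Dividing the hypothesis by $t$ and letting $t\to0$ from each side gives $f(0)=\frac{N-2s}{2N}f(0)$, so $f(0)=0$. The function $\frac{2s-N}{2}uf(u)+NF(u)$ is negative where $u\ne0$ and vanishes elsewhere. By Proposition \ref{prop:semilinear} its integral is non-negative, so $u=0$ almost everywhere. For $f(t)=|t|^{p-1}t$, the hypothesis reads $\frac1{p+1}<\frac{N-2s}{2N}$.
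\end{proof}

\end{document}
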